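# On the Bound States of the Resonant Solitons in the Novikov–Veselov Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real Pfaffian solitons of the Novikov–Veselov equation at negative energy whose Pfaffian coefficients are nonnegative, with arbitrary resonances. The discrete scattering relation of the $N$-solitons wave function is extended to this class, and the discrete wave functions are shown to span all bounded solutions of the Schrödinger equation. This gives the eigenspace at the fixed energy explicitly. We then prove that the number of eigenvalues below that energy equals the number of negative eigenvalues of a finite five-point matrix built from Pfaffians.

## 1 Introduction

The Novikov–Veselov equation [19] reads
$$U_t=\partial^3U+\bar\partial^3U+3\partial(VU)+3\bar\partial(\bar VU),\qquad \bar\partial V=\partial U,\tag{1}$$
where $\partial=\partial_z$ and $z=x+iy$. It expresses the compatibility of $(\partial\bar\partial+U)\psi=0$ with a third-order evolution of $\psi$. We work on a negative constant background, scaled to $-1/4$, and write
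$$U=-\tfrac14+2\partial\bar\partial\ln\tau,\qquad V=2\partial^2\ln\tau,\qquad H=-4(\partial\bar\partial+U)=-\Delta+1-2\Delta\ln\tau .$$
Let $\operatorname{ind}H$ be the number of negative eigenvalues of $H$ on $L^2(\mathbb R^2)$, with multiplicity, and let $\operatorname{null}H=\dim\ker H$. These count the bound states of $-\Delta-2\Delta\ln\tau$ below and at the energy $-1$.

Solutions come from the iterated Moutard transformation [2, 6]. Let $f_1,\dots,f_{2m},f$ solve $\Delta f=f$ and $f_t=\partial^3f+\bar\partial^3f$. Let $W$ be the skew product, whose spatial differential is
$$dW(f,g)=(fg_y-gf_y)\,dx-(fg_x-gf_x)\,dy,\tag{2}$$
with arbitrary antisymmetric integration constants. Then $\tau=\operatorname{Pf}(W(f_i,f_j))$ gives a solution of (1), and $\widetilde{\operatorname{Pf}}(f_1,\dots,f_{2m},f)/\tau$ solves $H\psi=0$. Here $\widetilde{\operatorname{Pf}}$ is the Pfaffian of the skew products bordered by the functions themselves.

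In [6], Chang obtained in this way the $N$-solitons, their wave functions, and the discrete scattering relation found by $\bar\partial$-dressing in [3]. He left open the study of the Schrödinger operator of the real solutions and the study of resonances. Real resonant solutions were then built from the totally nonnegative Grassmannian in [7]. Nonnegative Pfaffians were used for BKP solitons in [8], and they characterize regularity under the BKP hierarchy [14].

Less is known about the spectrum. Stationary states of one and two line solitons are discussed in [3]. For decaying Moutard potentials, multidimensional kernels are constructed in [18] and the discrete spectrum is studied numerically in [1]. The closest exact count we know is that of Liu and Wei [16], who found the Morse index $N(N-1)/2$ for the $2N$-end solutions of the elliptic sine-Gordon equation. They used nondegeneracy and a deformation argument. For resonant solitons nondegeneracy fails, and the index changes along deformations.

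Here we determine $\ker H$ (Theorem 1) and $\operatorname{ind}H$ (Theorem 2) for every soliton with real phases and nonnegative Pfaffians. As consequences, the fixed energy can be an eigenvalue of any multiplicity, and the number of bound states is not determined by the line solitons at infinity.

Several tools are borrowed. Dominant exponentials are found by rank conditions, as for KP in [5], using the greedy algorithm of [4]. The five-point scheme is of the type derived from the discrete Moutard equation in [11]. Our deformation is a spinor version of the boundary moves of [17] and the contractive flow of [13].

Section 2 describes the solutions and their dominant exponentials. Section 3 gives the wave functions. In Section 4 we find all bounded wave functions, and in Section 5 we count the bound states and give examples. Section 6 contains concluding remarks.

## 2 Resonant solitons solutions

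Fix $n\ge3$ and angles $\theta_1<\dots<\theta_n<\theta_1+\pi$. Put
$$\xi(\theta)=x\cos\theta+y\sin\theta+\tfrac t4\cos3\theta,\qquad \mathbf n_\alpha=(\cos\alpha,\sin\alpha),\qquad t_{ij}=\tan\tfrac{\theta_j-\theta_i}2 .$$
For $I\subset[1,n]$ let
$$\xi_I=\sum_{j\in I}\xi(\theta_j),\qquad \mathbf k_I=\sum_{j\in I}\mathbf n_{\theta_j},\qquad T_I=\prod_{i<j\in I}t_{ij}>0 .$$
A real skew-symmetric $n\times n$ matrix $A$ defines
$$\tau=\sum_{|I|\text{ even}}a_IT_Ie^{\xi_I},\qquad a_I=\operatorname{Pf}A_I,\tag{3}$$
where $A_I$ is the principal submatrix on $I$. If $A$ has one nonzero entry in each row, (3) is an $N$-solitons solution of [6]. Further entries produce resonances.

To include the limits in which $a_\emptyset=0$, we use spinors. On $\Lambda\mathbb R^n$, let $\gamma_j$ be exterior multiplication by $e_j$, and let $\gamma_{j+n}$ be its adjoint. The space $\mathcal V=\operatorname{span}\{\gamma_b:b\in\mathbb Z_{2n}\}$ carries the form $\langle\gamma,\gamma'\rangle=\gamma\gamma'+\gamma'\gamma$. A vector $u\ne0$ is *pure* if its annihilator $L_u\subset\mathcal V$ has dimension $n$. We use these standard facts [9].

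- A pure spinor is even or odd, and $L_u=L_u^\perp$.
- Any $\gamma\notin L_u$ can be made isotropic modulo $L_u$. Then $\gamma u$ is pure, with annihilator $\mathbb R\gamma+(L_u\cap\gamma^\perp)$.
- The pure spinors with $u_\emptyset=1$ are the vectors $(\operatorname{Pf}A_I)$. Their multiples are dense among the even pure spinors.
- Exponentials of quadratic elements preserve purity, and conjugation by them preserves $\mathcal V$.

Coordinates $u_I$ refer to the basis $e_I$ for even $|I|$, and to $(-1)^{(|I|-1)/2}e_I$ for odd $|I|$. We write
$$[u]=\sum_Iu_IT_Ie^{\xi_I}.$$

A **web** is an even pure spinor $a$ with all $a_I\ge0$. Its $\tau$-function is $[a]>0$ and its operator is $H=H_a$. Webs include (3) with nonnegative Pfaffians, and the Grassmannian solutions of [7]. The potentials $-2\Delta\ln\tau$ and their derivatives are bounded uniformly over all webs. Time multiplies $a_I$ by a factor $\prod_{j\in I}d_j$ with $d_j>0$. This preserves webs, so we usually set $t=0$.

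**Arcs.** Put $\theta_{j+n}=\theta_j+\pi$ and regard $\mathbb Z_{2n}$ as points on the circle. To $I$ attach the set
$$\hat I=I\cup\{j+n:j\notin I\}.$$
An *arc* is a cyclic interval of at most $n$ points. The *half-circles* $C_b=\{b+1,\dots,b+n\}$ are the sets $\hat I$ for which $I$ is an initial or final segment of $[1,n]$. We identify them with these segments, so half-circles are alternately even and odd.

For pure $u$, an arc $D$ and a direction $\alpha$, define
$$r_u(D)=\max_{u_I\ne0}|\hat I\cap D|,\qquad h_u(\alpha)=\max_{u_I\ne0}\mathbf k_I\cdot\mathbf n_\alpha,\qquad D_\rho=\{b:\cos(\theta_b-\alpha)>\rho\}.$$
Also put $\mathcal V_D=\operatorname{span}\{\gamma_b:b\in D\}$.

For a half-circle $C$, the number $|\hat I\cap C|=n-|I\triangle C|$ has fixed parity on the support of $u$. Suppose $D$ has $n-1$ points and lies in the half-circles $C,C'$. Then $|\hat I\cap C|$ and $|\hat I\cap C'|$ are $d$ and $d+1$ in some order, where $d=|\hat I\cap D|$. By parity, both are nondecreasing functions of $d$ on the support. Hence
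$$r_u(D)=\min\big(r_u(C),r_u(C')\big).\tag{4}$$

**Lemma 1.** *Let $u$ be pure.*

(a) *$r_u(D)=|D|-\dim(L_u\cap\mathcal V_{D+n})$. For nested arcs, one set $I$ attains all these maxima.*

(b) *Let $u'=\gamma u\ne0$. Then $r_{u'}(D)>r_u(D)$ if and only if $\gamma$ is not orthogonal to $L_u\cap\mathcal V_{D+n}$. Each of the inequalities $r_{u'}>r_u$ and $r_{u'}<r_u$ passes from an arc to every larger arc.*

(c) *Up to a term independent of $u$, $h_u(\alpha)=\int_0^1r_u(D_\rho)\,d\rho$. The sets attaining $h_u(\alpha)$ are those attaining every $r_u(D_\rho)$. For all but finitely many $\alpha$ there is only one such set.*

*Proof.* (a) A subset $X\subset D$ lies in some $\hat I$ with $u_I\neq0$ exactly when $\prod_{b\in X}\gamma_{b+n}\,u\ne0$. By induction on $|X|$, using the formula for the annihilator of $\gamma u$, this means that these $\gamma_{b+n}$ are independent modulo $L_u$. The rank formula follows. The second claim is the successive extension of bases.

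(b) Take $\gamma$ isotropic and put $Y=\mathcal V_{D+n}$, an isotropic space. If $\gamma\perp L_u\cap Y$, then $L_u\cap Y\subset L_{u'}\cap Y$. Otherwise, a vector $c\gamma+l\in Y$ with $l\in L_u$ must have $c=0$, because it is orthogonal to $L_u\cap Y$. Then $L_{u'}\cap Y=L_u\cap Y\cap\gamma^\perp$ is strictly smaller than $L_u\cap Y$. This proves the criterion, which persists when $D$ grows. The roles of $u$ and $u'$ can be exchanged, since $u=\gamma'u'$ for any $\gamma'\in L_u$ with $\langle\gamma',\gamma\rangle=1$.

(c) Up to a term independent of $I$, we have $\mathbf k_I\cdot\mathbf n_\alpha=\int_0^1|\hat I\cap D_\rho|\,d\rho$. Now apply (a). If the numbers $|\cos(\theta_j-\alpha)|$ are distinct and nonzero, the counts $|\hat I\cap D_\rho|$ determine $I$. ∎

**A deformation.** Let $E_b$ be the $0$–$1$ matrix that replaces $b,\,b+n+1$ by $b+1,\,b+n$ in $\hat I$. It gives zero unless $b\in\hat I$ and $b+1\notin\hat I$. With our choice of basis,
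$$E_b=\pm\gamma_{b+1}\gamma_{b+n},$$
with the plus sign for $b=1,\dots,n-1$ and $b=2n$. The move raises $|\hat I\cap C_b|$ by $2$, lowers $|\hat I\cap C_{b+n}|$ by $2$, and preserves the counts in the other half-circles. Put
$$Z=\sum_{b\in\mathbb Z_{2n}}E_b .$$
Thus $Z$ is the adjacency matrix of the following moves on $I$: shift one element by one step, or add or remove the pair $\{1,n\}$. It is symmetric, and it is irreducible on the even sets.

For $s>0$, both $1+sE_b=e^{sE_b}$ and $e^{sZ}$ take webs to webs. All even coordinates of $e^{sZ}a$ are positive.

## 3 The wave functions

For a web $a$ and complex $\theta$, define
$$\psi(\theta)=\frac{e^{\xi(\theta)}}{\tau}\sum_I(-1)^{|I|/2}a_IT_Ie^{\xi_I}\prod_{i\in I}\tan\frac{\theta-\theta_i}2 .\tag{5}$$
For $\gamma\in\mathcal V$ put $\psi_\gamma=[\gamma a]/\tau$, and abbreviate $\psi_b=\psi_{\gamma_b}$.

**Lemma 2.** *The function $\tau$ gives a solution of (1), and $H\psi(\theta)=0$. Moreover,*
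$$\psi(\theta_j)=\psi_j,\qquad \operatorname*{Res}_{\theta=\theta_j+\pi}\psi(\theta)=2\psi_{j+n}\qquad(1\le j\le n).\tag{6}$$
*In particular $H\psi_\gamma=0$ for all $\gamma$.*

*Proof.* First let $n$ be even and $A$ invertible. Take $f_j=e^{\xi(\theta_j)}$ and $f=e^{\xi(\theta)}$ in the Moutard formula, with
$$W(f_i,f_j)=t_{ij}f_if_j-(A^{-1})_{ij},\qquad W(f_j,f)=\tan\tfrac{\theta-\theta_j}2\,f_jf .$$
Expand the Pfaffian of a sum as in [6]. Schur's identity takes the form
$$\operatorname{Pf}(t_{ij})_I=T_I,\qquad \widetilde{\operatorname{Pf}}(t_{ij})_J=(-1)^{(|J|-1)/2}T_J,\tag{7}$$
for even $I$ and odd $J$, the border consisting of ones. The two Moutard Pfaffians become $\operatorname{Pf}(-A^{-1})$ times $\tau$ and $\tau\psi(\theta)$. After clearing denominators, the assertions are polynomial identities in $a$, so they extend to all even pure spinors. For odd $n$, add a zero row and column to $A$.

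At $\theta=\theta_j$ only the sets $I\not\ni j$ survive in (5). Their product of tangents is $(-1)^{\#\{i\in I:\,i<j\}}T_{I\cup j}/T_I$.

At $\theta=\theta_j+\pi$ only the sets $I=J\cup\{j\}$ have a pole. The $j$-th tangent has residue $-2$, and the others give $(-1)^{\#\{i\in J:\,i<j\}}T_J/T_I$. These are the signs of $\gamma_j$ and $\gamma_{j+n}$, which proves (6). ∎

For (3), the annihilator $L_a$ is spanned by the vectors $\gamma_{j+n}-\sum_lA_{jl}\gamma_l$. Hence
$$\operatorname*{Res}_{\theta=\theta_j+\pi}\psi(\theta)=2\sum_lA_{jl}\,\psi(\theta_l).$$
This is the resonant form of the discrete scattering relation of [3, 6].

The wave functions also control $H$ at infinity.

**Lemma 3.** *Fix a web $a$ and an index $b$. There are $R,\delta>0$ such that, for all $0\le s\le1$, the operator of the web $(1+sE_b)a$ satisfies $\langle f,Hf\rangle\ge\delta\|f\|^2$ for $f$ supported in $|\mathbf x|>R$.*

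*Proof.* Fix a direction $\alpha$. We first find an arc $X$ with three properties.

1. For any even pure $u$, the sets attaining $h_u(\alpha)$ attain $r_u(X)$.
2. The move $E_b$ preserves $|\hat I\cap X|$.
3. On the even sets with a given value of $|\hat I\cap X|$, the count $|\hat I\cap C|$ is constant for some half-circle $C$.

Suppose the minimum of $|\cos(\theta_j-\alpha)|$ is attained once. Then some $D_\rho$ has $n-1$ points. One of the two half-circles containing it differs from $C_b$ and $C_{b+n}$, and we take that one as $X$. Property 1 follows from Lemma 1(c) and the remark before (4).

Otherwise the minimum is attained at the two ends of a half-circle $C'$. Both $C'$ and $C'$ without its ends occur among the $D_\rho$. If $C'\ne C_b,C_{b+n}$, take $X=C'$. If not, take $C'$ without its ends. In that case, given $|\hat I\cap X|$, parity forces $\hat I$ to contain either always one end of $C'$, or always an even number of ends. So property 3 holds with $C'$ or with an adjacent half-circle.

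Call $I$ *bad* if $|\hat I\cap X|<r_a(X)$. By properties 1 and 2, in a cone around the direction $\alpha$ the bad terms are an exponentially small part of $[a]$ and of $[(1+E_b)a]$. The same is true of $[E_ba]$, unless all its terms are bad. In that case $[E_ba]$ is exponentially small compared with $[(1+E_b)a]$, and therefore compared with $[a]$. So the bad terms are a small part of $[a]+s[E_ba]$, uniformly in $s$.

Take $C$ from property 3 for the value $r_a(X)$. Choose a real $\theta$, different from all the $2n$ angles, such that $C$ consists of the points in $(\theta-\pi,\theta)$. The sign of the $I$-th term of (5) is $(-1)^{(p-q)/2}$, where $p$ and $q$ count the elements of $I$ inside and outside $C$. Since $p-q=|\hat I\cap C|+\text{const}$, all terms that are not bad have the same sign.

Hence, in the far part of the cone, $|\psi(\theta)|$ lies between two positive multiples of $e^{\xi}$, where $\xi=\xi(\theta)$. For $f$ supported there,
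$$\langle f,Hf\rangle=\int\psi^2|\nabla(f/\psi)|^2\ge c\int e^{2\xi}|\nabla(f/\psi)|^2\ge c\int e^{2\xi}(f/\psi)^2\ge c'\|f\|^2 .$$
Here we used the one-dimensional inequality $\int e^{2x}g'^2\ge\int e^{2x}g^2$. Finitely many cones cover all directions. The IMS localization formula [10] combines them with an error $O(R^{-2})\|f\|^2$. ∎

By Persson's theorem [10], the essential spectrum of $H_a$ lies above zero. Thus $\operatorname{ind}H$ and $\operatorname{null}H$ are finite.

## 4 A property of the bounded wave functions

We now show that the discrete wave functions $\psi_\gamma$ contain every bounded solution, and we decide which of them are bounded.

**Theorem 1.** *Let $a$ be a web. Every bounded solution of $H\phi=0$ decays exponentially. The nonzero ones are exactly the functions $[\sigma]/\tau$, where $\sigma=\gamma a\neq0$ for some $\gamma\in\mathcal V$ and*
$$r_\sigma(C)<r_a(C)\quad\text{for every half-circle }C.\tag{8}$$
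*Distinct $\sigma$ give distinct functions.*

*For the solution (3), this says that $\ker H$ consists of the sums $\sum_{j=1}^nc_j\psi(\theta_j)$ in which $c$ is orthogonal to all the spaces*
$$\ker A_{[1,p]},\qquad \ker A_{[p,n]}\qquad(1\le p\le n),$$
*extended by zeros to $\mathbb R^n$.*

*Proof.* Elements of $\ker H$ are bounded, and bounded solutions have bounded derivatives, by local elliptic estimates. Let $\phi$ be a bounded solution.

The form (2) for the pair $(\psi(\theta),\phi)$ is closed. For $\theta=\alpha+i\beta$ away from the poles, it is $O(e^{\cosh\beta\,\mathbf n_\alpha\cdot\mathbf x})$. Let $\Omega(\theta)$ be its integral up to $\mathbf x$ along a ray coming from infinity, on which $\mathbf n_\alpha\cdot\mathbf x\to-\infty$. The choice of ray is immaterial. So $\Omega$ is meromorphic and $2\pi$-periodic in $\theta$, with at most simple poles at the points $\theta_j+\pi$. Put
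$$\Omega_j=\Omega(\theta_j),\qquad 2\Omega_{j+n}=\operatorname*{Res}_{\theta_j+\pi}\Omega .$$
By (6), $\Omega_b$ is a primitive of the form (2) for $(\psi_b,\phi)$.

As $\beta\to\pm\infty$, the function $\chi=e^{-\xi}\psi$ tends to $1$ uniformly, with bounded gradient. Rotate the axes so that $\xi=x\cosh\beta+iy\sinh\beta$. Then
$$\Omega=\int_{-\infty}^xe^{\xi}\big(\chi\phi_y-\phi\chi_y-i\sinh\beta\,\chi\phi\big)\,dx',$$
so $e^{-\xi}\Omega\to\mp i\phi$ uniformly in $\alpha$. Since $\xi(\theta+\pi)=-\xi(\theta)$, the residue theorem for $\psi(\theta+\pi)\Omega(\theta)$ on a period strip gives
$$\phi=\sum_{b\in\mathbb Z_{2n}}\psi_{b+n}\,\Omega_b .$$

For fixed $\mathbf x$, the linear forms $\gamma_b\mapsto\psi_b(\mathbf x)$ and $\gamma_b\mapsto\Omega_b(\mathbf x)-\Omega_b(0)$ both vanish on $L_a$. Since $L_a=L_a^\perp$, they are represented by vectors of $L_a$, and so their pairing vanishes. Therefore
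$$\phi=\sum_b\Omega_b(0)\,\psi_{b+n},$$
which is of the form $\psi_\gamma$.

Now let $\sigma=\gamma a\ne0$. By Lemma 1(c), $[\sigma]$ has a single dominant term in a generic direction. In particular $[\sigma]\neq0$. Also, $\tau$ is comparable to $e^{|\mathbf x|h_a(\alpha)}$.

Suppose (8) holds. By Lemma 1(b), $r_\sigma\le r_a$ on all arcs. By (4), the inequality is strict on arcs with $n-1$ or $n$ points. For small $\rho$ the arc $D_\rho$ has one of these sizes. So $h_\sigma<h_a$ in every direction, and $\psi_\gamma$ decays exponentially.

Suppose (8) fails. By parity, $r_\sigma(C)>r_a(C)$ for some half-circle $C$. Choose a generic $\alpha$ with $D_\rho=C$ for small $\rho$. By Lemma 1(b), $r_\sigma(D_\rho)\ge r_a(D_\rho)$ for all $\rho$. Hence $h_\sigma(\alpha)>h_a(\alpha)$, and $\psi_\gamma$ is unbounded.

Finally, by Lemma 1(b) and parity, (8) means that $\gamma\perp L_a\cap\mathcal V_C$ for all $C$. For (3) we may take $\gamma=\sum_{j\le n}c_j\gamma_j$. The vector $\sum_jv_j(\gamma_{j+n}-\sum_lA_{jl}\gamma_l)$ pairs with $\gamma$ to give $c\cdot v$. It lies in $\mathcal V_{\hat I}$ exactly when $v$ is supported on the complement $I^c$ and belongs to $\ker A_{I^c}$. The complements of initial and final segments are again such segments. ∎

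## 5 The number of bound states

We call a web

- *full* if $a_C>0$ for all even half-circles $C$;
- *solid* if $a_I>0$ for all even intervals $I\subset[1,n]$, including $\emptyset$;
- *positive* if $a_I>0$ for all even $I$.

Positive webs are solid, and solid webs are full.

An odd interval $J=[p,q]$ is *inner* if $2\le p\le q\le n-1$. The other odd intervals are the odd half-circles. Two odd intervals $J=[p,q]$ and $J'=[p',q']$ are *neighbours*, written $J\sim J'$, if $|p-p'|=|q-q'|=1$.

For a solid web, define for neighbours $J\sim J'$ and for inner $J$
$$w_{JJ'}=\frac1{a_{[p,q']}\,a_{[p',q]}},\qquad
v_J=\frac1{a_{[p-1,q]}\,a_{[p+1,q]}}\left(\frac{a_{\{p-1\}\cup[p+1,q+1]}}{a_{[p,q+1]}}-\frac{a_{\{p-1\}\cup[p+1,q-1]}}{a_{[p,q-1]}}\right).$$
Here $[p+1,p]=\emptyset$, and the last fraction is omitted when $p=q$. Let $M(a)$ be the symmetric matrix indexed by the inner intervals with
$$M_{JJ}=v_J,\qquad M_{JJ'}=-w_{JJ'}\quad(J\sim J'),$$
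and all other entries zero. Its size is $\lfloor(n-1)^2/4\rfloor$.

**Theorem 2.** (a) *For a solid web $a$,*
$$\operatorname{ind}H_a=\operatorname{ind}M(a),\qquad \operatorname{null}H_a=\operatorname{null}M(a).$$

(b) *For every web $a$, $\operatorname{ind}H_a=\operatorname{ind}M(e^{sZ}a)$ for all sufficiently small $s>0$.*

*In particular, $\operatorname{ind}H_a\le\lfloor(n-1)^2/4\rfloor$, and the index depends neither on the time nor on the angles.*

*Proof.* We show that $H$ and $M$ have the same kernel, and that their eigenvalues cross zero in the same direction along the flow $e^{sZ}$. We then compare them at one point. Degenerate webs are treated last.

**Step 1. The kernels agree.** Let $a$ be solid and normalize $a_\emptyset=1$. Put $\sigma=\gamma a$ with $\gamma=\sum_{j\le n}c_j\gamma_j$. Then $P_J=(-1)^{(|J|-1)/2}\sigma_J$ is the Pfaffian of $A_J$ bordered by $c$.

For odd $J$ and $i<j<k$, the identity of Dress and Wenzel [12], applied to the bordered matrix, gives
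$$a_{J\triangle\{i,j,k\}}P_J-a_{J\triangle\{i\}}P_{J\triangle\{j,k\}}+a_{J\triangle\{j\}}P_{J\triangle\{i,k\}}-a_{J\triangle\{k\}}P_{J\triangle\{i,j\}}=0.\tag{9}$$
Let $J=[p,q]$ be inner and put $K=\{p-1\}\cup[p+1,q]$. The choices $(i,j,k)=(p-1,p,q+1)$ and, for $p<q$, $(p-1,p,q)$ yield
$$\begin{aligned}
a_{\{p-1\}\cup[p+1,q+1]}\,\sigma_J&=a_{[p-1,q]}\,\sigma_{[p+1,q+1]}+a_{[p+1,q]}\,\sigma_{[p-1,q+1]}+a_{[p,q+1]}\,\sigma_K,\\
a_{[p,q-1]}\,\sigma_K&=a_{\{p-1\}\cup[p+1,q-1]}\,\sigma_J+a_{[p-1,q]}\,\sigma_{[p+1,q-1]}+a_{[p+1,q]}\,\sigma_{[p-1,q-1]}.
\end{aligned}$$
For $p=q$, the set $K$ is already the neighbour $[p-1,q-1]$. For $p<q$, eliminate $\sigma_K$. In both cases
$$v_J\sigma_J=\sum_{J'\sim J}w_{JJ'}\sigma_{J'}\qquad(J\text{ inner}).\tag{10}$$

Equation (10) determines $\sigma_{[p-1,q+1]}$ from shorter intervals. So its solutions are determined by the values $\sigma_{\{j\}}=c_j$, and all of them arise in this way.

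For a full web, condition (8) says exactly that $\sigma_C=0$ for every odd half-circle $C$. By Theorem 1, $\ker H$ and $\ker M$ are therefore isomorphic.

**Step 2. The crossing form of $M$.** For an odd half-circle $C$, let $C^\pm$ be the two adjacent half-circles. Let $C^\flat$ be obtained from $C$ by replacing both end points by their antipodes. Only one move leads to $C$, and it starts from $C^\flat$. Thus
$$(Z\sigma)_C=\sigma_{C^\flat}.\tag{11}$$

We first note that, for a full web,
$$\sigma_C=\sigma_{C^\flat}=0\text{ for all odd }C\quad\Longrightarrow\quad\sigma=0.\tag{12}$$
Indeed, take $C=[1,q]$ with $q=1,3,\dots$ in turn. Modulo the earlier $c_j$, we have $\sigma_C=\pm a_{[1,q-1]}c_q$ and, if $q<n$, $\sigma_{C^\flat}=\pm a_{[1,q-1]}c_{q+1}$. So all $c_j$ vanish.

Now let $a$ be solid and let $\sigma$ vanish on the odd half-circles. Then
$$\sum_{J\sim C}w_{JC}\sigma_J=\frac{\sigma_{C^\flat}}{a_{C^+}a_{C^-}}.$$
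For $C=\{1\},\{n\},[1,n]$ this is immediate, because $C^\flat$ is the only neighbour. For the other $C=[1,q]$ it is (9) with $(i,j,k)=(1,q,q+1)$. For the other $C=[p,n]$ it is (9) with $(p-1,p,n)$.

Since $e^{sZ}\sigma=(e^{sZ}\gamma e^{-sZ})\,e^{sZ}a$, the pair $e^{sZ}a,\ e^{sZ}\sigma$ satisfies (10). Differentiate (10) at $s=0$, multiply by $\sigma_J$ and sum over the inner $J$. Using $M\sigma=0$ and (11), we get
$$\langle\sigma,\dot M\sigma\rangle=\sum_{C\text{ odd}}\frac{\sigma_{C^\flat}^2}{a_{C^+}a_{C^-}} .$$
By (12), this form is positive definite on $\ker M$.

**Step 3. The crossing form of $H$.** Let $a$ be full. For a direction $\alpha$, let $C$ be a half-circle maximizing $\mathbf k_C\cdot\mathbf n_\alpha$, chosen even if there are two. With $m_j=|\cos(\theta_j-\alpha)|$,
$$\mathbf k_I\cdot\mathbf n_\alpha=\mathbf k_C\cdot\mathbf n_\alpha-\sum_{j\in I\triangle C}m_j .\tag{13}$$
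Let $m'\le m''$ be the two smallest of the $m_j$. The smallest is attained at an end of $C$. So $h_a(\alpha)$ equals $\mathbf k_C\cdot\mathbf n_\alpha$ if $C$ is even, and $\mathbf k_C\cdot\mathbf n_\alpha-m'$ if $C$ is odd.

This is the maximum over all even sets. Hence $[u]/\tau$ is bounded, with its derivatives, for every even $u$. It follows that $H(s)=H_{e^{sZ}a}$ is an analytic family of bounded perturbations of $H$ near $s=0$.

Let $\phi=[\sigma]/\tau\in\ker H$. The function $[e^{sZ}\sigma]/[e^{sZ}a]$ is annihilated by $H(s)$. Its derivative at $s=0$ is
$$\dot\phi=\frac{[Z\sigma]}{\tau}-\phi\,\frac{[Za]}{\tau},$$
and $\dot H\phi=-H\dot\phi$. Green's formula gives
$$\langle\phi,\dot H\phi\rangle=\lim_{R\to\infty}\oint_{|\mathbf x|=R}(\phi\,\partial_r\dot\phi-\dot\phi\,\partial_r\phi)\,d\ell .$$
The second term of $\dot\phi$ decays exponentially and contributes nothing. The first contributes the sum, over odd $J$ and $J'$, of
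$$\sigma_J(Z\sigma)_{J'}\,T_JT_{J'}\,(\mathbf k_{J'}-\mathbf k_J)\cdot\mathbf n_\alpha\;\frac{e^{\xi_J+\xi_{J'}}}{\tau^2}.\tag{14}$$

Consider a nonzero term (14) in the direction $\alpha$. If $C$ is even, it decays exponentially, since $h_\sigma<h_a$ and $\mathbf k_{J'}\cdot\mathbf n_\alpha\le h_a$. If $C$ is odd, then $m'>0$, and $J\ne C$ because $\sigma_C=0$. So (13) gives
$$(\mathbf k_J+\mathbf k_{J'})\cdot\mathbf n_\alpha\le2\mathbf k_C\cdot\mathbf n_\alpha-m'-m''\le2h_a(\alpha).$$
Equality requires that $\alpha$ bisect $C$, that $J'=C$, and that $J=C^\flat$.

Near this bisecting direction, $\tau$ is asymptotic to the sum of its $C^+$ and $C^-$ terms. Also $\xi_C+\xi_{C^\flat}=\xi_{C^+}+\xi_{C^-}$ and $(\mathbf k_C-\mathbf k_{C^\flat})\cdot\mathbf n_\alpha>0$. By (11), the exceptional term is therefore asymptotic to a positive multiple of
$$\sigma_{C^\flat}^2\operatorname{sech}^2\!\big(\tfrac12(\xi_{C^+}-\xi_{C^-})+\text{const}\big).$$
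The linear function $\xi_{C^+}-\xi_{C^-}$ is nonzero and vanishes on the bisecting ray. By dominated convergence,
$$\langle\phi,\dot H\phi\rangle=\sum_{C\text{ odd}}\kappa_C\,\sigma_{C^\flat}^2,\qquad\kappa_C>0 .$$
By (12), this form is positive definite on $\ker H$.

**Step 4. Positive webs.** By analytic perturbation theory [15], Steps 2 and 3 show that every eigenvalue branch through zero has positive derivative along the flow. This holds for $H$ on full webs and for $M$ on solid webs. So each index is a nonincreasing, right-continuous function of $s\ge0$. It drops by the nullity at each crossing and is locally constant elsewhere.

By Step 1, the difference $d(a)=\operatorname{ind}H_a-\operatorname{ind}M(a)$ is constant along the flow lines of positive webs.

By the Perron–Frobenius theorem, $e^{sZ}a/\|e^{sZ}a\|$ converges to the positive eigenvector $a^*$ of $Z$. This limit is pure, so it is a positive web. The flow only rescales $a^*$, so both crossing forms vanish there. Since they are definite, both kernels are trivial at $a^*$. Hence $d$ is constant near $a^*$, and therefore on all positive webs.

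To find the constant, take $A_{ij}=t_{ij}$ and $c=(1,\dots,1)$. By (7), $a_I=T_I>0$ and $\sigma_J=T_J>0$. Then $[\sigma]/\tau$ is a positive solution of $H\psi=0$, so $H\ge0$. Likewise, for $f$ extended by zero to the odd half-circles, (10) gives
$$\langle f,Mf\rangle=\sum_{\{J,J'\}:\,J\sim J'}w_{JJ'}\sigma_J\sigma_{J'}\Big(\frac{f_J}{\sigma_J}-\frac{f_{J'}}{\sigma_{J'}}\Big)^2\ge0 .$$
So $d=0$, which proves (a) for positive webs.

**Step 5. Every web is a limit of full webs with the same index.** The index of $H_a$ is lower semicontinuous in $a$. Indeed, the potentials converge locally uniformly, so a negative space of compactly supported functions stays negative.

Call an arc $D$ with $|D|<n$ *deficient* if $r_a(D)<|D|$. If there is none, then $a$ is full, by parity.

Otherwise let $\ell$ be the least length of a deficient arc. For each deficient $D$ of this length, $L_a\cap\mathcal V_{D+n}$ contains a vector whose first coordinate on $D+n$ is nonzero. If all arcs of length $\ell$ were deficient, $L_a$ would contain $2n-\ell+1>n$ independent vectors. So there is $b$ such that $[b+1,b+\ell]$ is deficient and $[b,b+\ell-1]$ is not.

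Choose $I$ attaining $r_a$ on the nested arcs
$$[b+2,b+\ell]\subset[b,b+\ell]\subset C_{b-1}.$$
The first arc is not deficient, so it lies in $\hat I$. Deficiency of $[b+1,b+\ell]$ then forces $b+1\notin\hat I$. Since $r_a([b,b+\ell])\ge\ell$, we have $b\in\hat I$.

Put $a'=(1+sE_b)a$ with $s>0$. Its support contains that of $a$ together with the image of $I$ under $E_b$. This image contains $[b+1,b+\ell]$ and has $r_a(C_{b-1})+1$ points in $C_b$. Thus $a'$ has fewer deficient arcs than $a$, and
$$r_{a'}(C_b)>r_a(C_{b-1}).\tag{15}$$

Let $\sigma$ satisfy (8) for $a$, and put $\sigma'=(1+sE_b)\sigma\in\mathcal Va'$. For $C\ne C_b$,
$$r_{\sigma'}(C)\le r_\sigma(C)<r_a(C)\le r_{a'}(C).$$
For $C_b$, inequality (15) gives
$$r_{\sigma'}(C_b)\le r_{\sigma'}(C_{b-1})+1\le r_a(C_{b-1})<r_{a'}(C_b).$$
So $\sigma'$ satisfies (8) for $a'$. By Theorem 1, $\operatorname{null}H_{a'}\ge\operatorname{null}H_a$.

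Next let $f$ be a normalized eigenfunction of $H_{a'}$ with eigenvalue $\lambda\le0$. Let $\eta$ be a cutoff that vanishes for $|\mathbf x|<\varrho$ and equals $1$ for $|\mathbf x|>2\varrho$, where $\varrho>R$. Lemma 3 gives
$$\delta\|\eta f\|^2\le\lambda\|\eta f\|^2+\|f\nabla\eta\|^2\le\text{const}\cdot\varrho^{-2},$$
uniformly in $s\le1$. These eigenfunctions are also bounded in the Sobolev space $H^2$, so they form a precompact set in $L^2$. As $s\to0$, orthonormal families of them converge along subsequences to orthonormal eigenfunctions of $H_a$ with eigenvalues $\le0$. Hence, for small $s$,
$$\operatorname{ind}H_{a'}+\operatorname{null}H_{a'}\le\operatorname{ind}H_a+\operatorname{null}H_a .$$
Combined with the nullity inequality and lower semicontinuity, this gives $\operatorname{ind}H_{a'}=\operatorname{ind}H_a$ for all small $s$. Repeating the step finitely many times, with parameters as small as we like, we reach a full web.

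**Step 6. Conclusion.** Take full webs $a'\to a$ as in Step 5. For $s>0$, lower semicontinuity and the monotonicity in Step 4 give
$$\operatorname{ind}H_{e^{sZ}a}\le\liminf_{a'\to a}\operatorname{ind}H_{e^{sZ}a'}\le\operatorname{ind}H_a .$$
Lower semicontinuity gives the reverse inequality for small $s$. Since $e^{sZ}a$ is positive, (b) follows from Step 4.

If $a$ is solid, Step 2 gives $\operatorname{ind}M(e^{sZ}a)=\operatorname{ind}M(a)$ for small $s>0$. With Step 1, this proves (a).

Finally, $\operatorname{ind}H_a$ is the lower limit of $\operatorname{ind}M(a')$ as positive webs $a'$ tend to $a$. The matrix $M$ does not contain the angles. Time multiplies it on both sides by the same positive diagonal matrix, which preserves its index. ∎

We illustrate the two theorems with three examples.

**(1) Three phases.** Let $n=3$, $A_{12},A_{23}>0$ and $A_{13}\ge0$. Then $M$ is the single number $A_{13}/(A_{12}A_{23})$, so $H\ge0$. Zero is an eigenvalue exactly when $A_{13}=0$. This is a Y-shaped soliton, and its eigenfunction is $\psi(\theta_2)=e^{\xi(\theta_2)}/\tau$.

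**(2) Four phases.** For a solid web with $n=4$,
$$M=\frac1{A_{23}}\begin{pmatrix}A_{13}/A_{12}&-1\\-1&A_{24}/A_{34}\end{pmatrix}.$$
So $H$ has one negative eigenvalue if $A_{12}A_{34}>A_{13}A_{24}$, and none otherwise.

Take $A_{12}=A_{34}=1$ and $A_{13}=A_{14}=A_{23}=A_{24}=\mu$. Then $\operatorname{Pf}A=1$. By (13), the four terms containing $\mu$ are never dominant. Hence all these potentials differ from the two-solitons potential ($\mu=0$) by exponentially decaying functions. Nevertheless, $H$ has a negative eigenvalue for $0<\mu<1$, a zero eigenvalue for $\mu=1$, and is strictly positive for $\mu>1$.

**(3) Tridiagonal matrices.** Let $A_{j,j+1}>0$, and let all other entries above the diagonal vanish. This web is solid, and every $v_J$ is zero. Neighbours have left end points of opposite parity, so the spectrum of $M$ is symmetric about zero.

The kernels of the blocks $A_{[1,p]}$ span the $e_j$ with $j$ odd. The kernels of the blocks $A_{[p,n]}$ span the $e_j$ with $j\equiv n\pmod 2$. Theorem 1 then gives the nullity, and Theorem 2 gives the index:

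| $n$ | size of $M$ | $\operatorname{null}H$ | $\operatorname{ind}H$ |
|---|---|---|---|
| $2N$ | $N(N-1)$ | $0$ | $N(N-1)/2$ |
| $2N+1$ | $N^2$ | $N$ | $N(N-1)/2$ |

In the odd case, $\psi(\theta_2),\psi(\theta_4),\dots,\psi(\theta_{2N})$ form a basis of exponentially decaying eigenfunctions at the fixed energy.

## 6 Concluding remarks

For solitons with real phases and nonnegative Pfaffians, we have reduced the count of bound states at and below the fixed energy to finite linear algebra. The eigenspace is read from the leading and trailing blocks of the coefficient matrix. The index is read from the five-point matrix $M$.

Our arguments do not cover solitons with complex phases, or regular solutions in which some Pfaffian is negative. The largest index for a given $n$ is also open. By Example (3) and Theorem 2, it lies between $\binom{\lfloor n/2\rfloor}2$ and $\lfloor(n-1)^2/4\rfloor$.
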